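# Inference for Probabilistic Dependency Graphs in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a probabilistic dependency graph (PDG) with $N$ variables of at most $V$ values, $A$ arcs, treewidth $T$, and $k$-bit parameters. Richardson, Halpern, and De Sa bound the cost of inference to precision $\epsilon$ by $\tilde O(k^2(N+A)^4V^{4(T+1)}\log\frac1\epsilon)$. For every positive trade-off parameter in their range, we give a deterministic algorithm that uses
$$\tilde O\Big((N+A)\,V^{2.5(T+1)}\,\big(k+\log\tfrac1\epsilon\big)\Big)$$
bit operations. For fixed $V$ and $T$, this is the length of the input plus that of the output, up to polylogarithmic factors. The algorithm combines a lazy interior-point method on a tree with a divide-and-conquer recursion on the precision. We also show that inference is NP-hard arbitrarily close to this parameter range. In the limiting $0^+$ case it is PosSLP-hard already at treewidth one, so that case of the earlier theorem would put PosSLP in P. We prove two positive results in its place.

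## 1 Introduction

A probabilistic dependency graph [RH21] is a weighted collection of conditional distributions that need not agree with each other. Its semantics is the set of joint distributions that minimize a score, in which a parameter $\gamma$ weighs structural information against observational information. Bayesian networks and factor graphs are special cases.

Richardson, Halpern, and De Sa [RHD23] reduced PDG inference to exponential conic programming. Under bounded treewidth their running time is quartic in the size of the PDG, and they note that the exponent can be lowered to $2.872$. They close with two questions. Can PDG inference approach the linear time of inference in Bayesian networks? What happens for larger $\gamma$?

Two obstacles stand in the way of linear time. An interior-point method takes polynomially many steps, each of which moves every coordinate. It also gains accuracy one bit at a time while working with ever longer numbers, so $L$ bits cost time $L^2$. Randomized methods for the first obstacle are known in the real-number model [DLY21, GS22]. We remove both obstacles, deterministically and in the bit model.

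**Contributions.** Our main result (Theorem 5) is nearly linear in the number of variables and arcs and, simultaneously, in the number of bits. It also lowers the exponent of the table size $V^{T+1}$ to $2.5$. It follows from a solver for tree-structured exponential conic programs (Theorem 4). We then treat the $0^+$-semantics, where the earlier proof has a gap (Theorem 6), and show that the threshold on $\gamma$ cannot be raised by any constant factor unless P = NP (Theorem 7). Proofs are in Appendix A.

## 2 Preliminaries & Related Work

**Conventions.** Time means bit operations on a random-access machine, and $\tilde O$ hides factors polylogarithmic in the displayed bound. We use three standard facts: $P$-bit arithmetic takes time $\tilde O(P)$; so do elementary functions [Bre76]; and $d\times d$ matrices can be multiplied with $O(d^{2.4})$ operations [CW90]. Unmarked norms are Euclidean, $\mathrm H$ is entropy, and $D$ is relative entropy.

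**Probabilistic Dependency Graphs.** Each arc $a$ of a PDG $\mathcal M$ has source variables $S_a$, target variables $T_a$, a conditional distribution (cpd) $\mathbb P_a(T_a|S_a)$, and weights $\alpha_a$ and $\beta_a\ge0$. For a joint distribution $\mu$, put
$$\mathit{OInc}(\mu)=\sum_a\beta_a\,\mathbb E_\mu\ln\frac{\mu(T_a|S_a)}{\mathbb P_a(T_a|S_a)},\qquad \mathit{SInc}(\mu)=\sum_a\alpha_a\mathrm H_\mu(T_a|S_a)-\mathrm H(\mu).$$
For $\gamma\ge0$, the *score* $\mathit{OInc}+\gamma\,\mathit{SInc}$ equals
$$[\![\mathcal M]\!]_\gamma(\mu)=-\sum_a\beta_a\,\mathbb E_\mu\ln\mathbb P_a-\sum_a(\beta_a-\gamma\alpha_a)\,\mathrm H_\mu(T_a|S_a)-\gamma\,\mathrm H(\mu).\tag{1}$$
Its minimizers form the *$\gamma$-semantics*, and its minimum is the *inconsistency*. The PDG is *proper* if $\alpha_a>0$ implies $\beta_a>0$. The *$0^+$-semantics* of a proper PDG is the unique minimizer of $\mathit{SInc}$ among the minimizers of $\mathit{OInc}$ [RHD23, §3.3].

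All parameters, including $\gamma$, are binary numbers of at most $k$ bits. A joint setting of the variables is *allowed* if no cpd with $\beta_a>0$ gives it probability zero. We assume that some setting is allowed, since otherwise every score is infinite.

**Tree Marginals.** As in [RHD23], we are given a tree decomposition of width $T$ with at most $N$ clusters. Let $\tau=V^{T+1}$, where $V\ge2$. A *tree marginal* $\boldsymbol\mu$ assigns a distribution to each cluster. It is *calibrated* if adjacent clusters agree on their common variables. Root the tree, and let $\partial C$ be the intersection of cluster $C$ with its parent (empty at the root). A calibrated $\boldsymbol\mu$ defines the joint distribution $\Pr_{\boldsymbol\mu}=\prod_C\mu_C(C|\partial C)$, with
$$\mathrm H(\Pr\nolimits_{\boldsymbol\mu})=\sum_C\mathrm H_{\mu_C}(C|\partial C).\tag{2}$$
By the chain rule, no distribution with the same cluster marginals has larger entropy. So it suffices to minimize (1) over calibrated tree marginals.

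**Interior-Point Methods.** Robust interior-point methods [CLS19, LSZ19] use an exponential potential to tolerate stale data. We use this idea together with dyadic update schedules [vdB20, LV21].

The closest general result is that of Dong, Lee, and Ye [DLY21]. They solve well-rounded convex programs with $n$ variables and treewidth $\tau$ in $\tilde O(n\tau^2\log\frac1\epsilon)$ arithmetic operations. Gu and Song [GS22] improve $\tau^2$ to $\tau^{(\omega+1)/2}$ for linear programs, where $\omega$ is the matrix multiplication exponent. Here $n\approx(N+A)\tau$. These results therefore already suggest a nearly linear dependence on $N+A$, with table-size exponents $3$ and $(\omega+3)/2\ge2.5$. Both use random sketches and count operations on real numbers. We share their use of a shallow elimination tree, but use no sketches.

Ghadiri, Peng, and Vempala [GPV23] analyze the bit complexity of robust methods for general linear programs, obtaining bounds quadratic in the precision. We borrow their backward-error view of low-rank updates. Our recursion on the precision is modeled on the half-GCD algorithm [Sch71].

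## 3 Inference as a Tree Program

We need coordinates in which the exponential cone stays well conditioned, however close we move to its boundary. Let $\operatorname{kl}(u,q)=u\ln(u/q)-u+q$. For $\theta\in(0,1]$, define
$$g_\theta(p,q)=\theta^{-2}\operatorname{kl}(q+\theta p,\,q)=p^2\int_0^1\frac{(1-y)\,dy}{q+y\theta p}.\tag{3}$$
The three *slacks* of a point $(r,p,q)$ are
$$s=r-(1-\theta^2)g_\theta(p,q),\qquad u=q+\theta p,\qquad q.$$
Let $K_\theta$ be the closure of the set where they are positive, and let $\phi_\theta=-\ln s-\ln u-\ln q$.

For $\theta<1$, this is a linear image of the exponential cone with its usual barrier [Cha09]. For $\theta=1$, it is a linear image of an orthant. Thus $\phi_\theta$ is always a logarithmically homogeneous self-concordant barrier with parameter $3$. At $o=(1,0,1)$ all slacks equal $1$, and the Hessian is the form $r^2+p^2+2\theta pq+2q^2$. Its eigenvalues lie in $[\frac13,3]$ for every $\theta$.

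**Definition.** A *tree program* with $m$ leaves and width $d$ consists of the following data, where $n=md$.

- A rooted binary tree with $m$ leaves and $O(\log n)$ levels. Each coordinate of a vector $z$ is owned by one node, and each root-to-leaf path owns at most $d$ coordinates.
- At each leaf, at most $d$ constraints $o+M_jz\in K_{\theta_j}$, involving only coordinates on the path to that leaf.
- An objective $c^{\mathsf T}z$, to be minimized.

We write $M$ for the stack of all the $M_j$, and put
$$\Phi(z)=\sum_j\phi_{\theta_j}(o+M_jz),\qquad f_t(z)=t\,c^{\mathsf T}z+\Phi(z).$$
By increasing $d$, we may assume that $n$ exceeds any fixed constant. The program is *centered* if $\nabla\Phi(0)=0$ and the eigenvalues of $M^{\mathsf T}M$ lie between $n^{-O(1)}$ and $n^{O(1)}$.

**Proposition 1.** *Suppose that $\gamma\ge0$ and $\boldsymbol\beta\ge\gamma\boldsymbol\alpha$, and let $0<\epsilon<\frac12$. There are an $L=O(k+\log\frac{(N+A)\tau}{\epsilon})$ and a centered tree program with $m=O(N+A)$, $d=O(\tau\log(m+1))$, and $\|c\|\le2^L$, with the following property. Every feasible point within $2^{-L}$ of optimal yields a calibrated tree marginal with binary entries whose score is within $\epsilon$ of the inconsistency. Writing the program to $\tilde O(L)$ bits and converting its solution take time $\tilde O(m\tau^2L)$.*

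## 4 Nearly Linear-Time Inference Under Bounded Treewidth

Call a function $f$ *normalized* if
$$\|\nabla f(0)\|\le 1/n\qquad\text{and}\qquad\tfrac12I\preceq\nabla^2f(0)\preceq2I,$$
and call a tree program normalized if its $f_1$ is. A *tree map* is an affine map $z=\pi(z')$ in which the coordinates of $z$ owned by a node depend only on the coordinates of $z'$ owned by that node and its ancestors. Tree maps are closed under composition.

We follow the central path by finding tree maps $\pi$ that make $f_t\circ\pi$ normalized. The next lemma shows that such a function again comes from a tree program.

**Lemma 2.** *Let $\bar x=(\bar r,\bar p,\bar q)$ be interior to $K_\theta$, with slacks $\bar s,\bar u,\bar q$. Put $\kappa=\sqrt{\theta^2+(1-\theta^2)\bar u/\bar s}$ and $\theta'=\theta/\kappa$, and define the linear map*
$$\mathcal R(r,p,q)=\left(\frac{r-(1-\theta^2)\,\nabla g_\theta(\bar p,\bar q)\cdot(p,q)}{\bar s},\ \ \kappa\,\frac{p\bar q-\bar pq}{\bar u\bar q},\ \ \frac q{\bar q}\right).$$
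*Then $\mathcal R\bar x=o$, and the slacks of $\mathcal Rx$ in $K_{\theta'}$ are those of $x$ in $K_\theta$ divided by those of $\bar x$.*

*If $\|\bar x\|\le2^P$ and $\bar s,\bar u,\bar q\ge2^{-P}$, where $P\ge1$, then $\mathcal R$ and $\theta'$ can be computed to $P'$ fractional bits from $P'+O(P)$ fractional bits of $(\theta,\bar x)$, in time $\tilde O(P+P')$.*

The precision required does not depend on how small $\theta$ is. This is what lets us discard the digits that earlier parts of the path have settled.

Fix a sufficiently large $B=\operatorname{polylog}n$. A *$J$-advance* of a normalized program is a tree map $\pi$ such that

1. $f_{2^J}\circ\pi$ is normalized;
2. every slack at $\pi(0)$ is at least $2^{-JB}$; and
3. the matrix of $\pi$ in homogeneous coordinates has norm at most $2^{JB}$ and entries in $2^{-JB}\mathbb Z$.

**Lemma 3.** *From the data of a normalized tree program, given to $B$ fractional bits, a $1$-advance can be computed deterministically in time $\tilde O(md^{2.5})$.*

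A $J$-advance is a composition of two $(J/2)$-advances, and each of these needs only half as many digits of its input. This recursion gives the solver.

**Theorem 4.** *Suppose that a centered tree program with $\|c\|\le2^L$, $L\ge1$, is given to $L\cdot\operatorname{polylog}n$ bits. A feasible point whose objective is within $2^{-L}$ of optimal can be found deterministically in time $\tilde O(md^{2.5}L)$.*

Combining it with Proposition 1 gives our main theorem.

**Theorem 5.** *Let $\mathcal M$ be a PDG with $N$ variables of at most $V$ values, $A$ arcs, and $k$-bit parameters, given with a tree decomposition of width $T$. Suppose that $\gamma\ge0$ and $\boldsymbol\beta\ge\gamma\boldsymbol\alpha$. For $0<\epsilon<\frac12$, a deterministic algorithm running in time*
$$\tilde O\Big((N+A)\,V^{2.5(T+1)}\,\big(k+\log\tfrac1\epsilon\big)\Big)$$
*finds an exactly calibrated tree marginal $\boldsymbol\mu$ with the following properties.*

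*(a) The score $[\![\mathcal M]\!]_\gamma(\Pr_{\boldsymbol\mu})$ is within $\epsilon$ of the inconsistency.*

*(b) If $\gamma>0$, and $\boldsymbol\mu^*$ represents the unique distribution in the $\gamma$-semantics, then $\|\boldsymbol\mu-\boldsymbol\mu^*\|_2\le\epsilon$ and $D(\Pr_{\boldsymbol\mu}\|\Pr_{\boldsymbol\mu^*})\le\epsilon$.*

The cpds may contain zeros, and $\gamma$ may be as small as $2^{-k}$. By Pinsker's inequality, part (b) controls the probability of every event, including events that span many clusters. Taking $\epsilon=2^{-k}$ determines each entry to one unit in the $k$-th place, in time nearly linear in $k$.

## 5 The $0^+$-Semantics, and Hardness

The main theorem of [RHD23] also claims a polynomial-time $\ell_2$ approximation of the $0^+$-semantics. Its proof passes from a small objective gap to a small distance by treating $\mathit{OInc}$ as strongly convex in the relevant direction. But $\mathit{OInc}$ can be affine, with a doubly exponentially small slope, on a long segment that ends at the optimum. This is an instance of the difference between weak and strong approximation [EY10].

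The problem PosSLP asks whether a straight-line program over $\{1,+,-,\times\}$ computes a positive integer. It is not known to be in P, and comparing a sum of square roots with an integer reduces to it [ABKM09].

**Theorem 6.** *Let $\mathcal M$ be proper, with $0^+$-semantics $\mu_0$.*

*(a) Approximating the marginal of $\mu_0$ on one binary variable to within $\frac13$ is PosSLP-hard, even when $T=1$ (with $V$ part of the input).*

*(b) In the time of Theorem 5, one can find a calibrated $\boldsymbol\mu$ with $\mathit{OInc}(\Pr_{\boldsymbol\mu})\le\mathit{OInc}(\mu_0)+\epsilon$ and $\mathit{SInc}(\Pr_{\boldsymbol\mu})\le\mathit{SInc}(\mu_0)+\epsilon$.*

*(c) If $\mathit{OInc}(\mu_0)=0$, then the tree marginal of $\mu_0$ can be approximated to within $\epsilon$ in $\ell_2$ norm in time $\tilde O\big((N+A)^2V^{3.5(T+1)}(k+\log\frac1\epsilon)\big)$.*

At the other end of the range, the threshold is sharp.

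**Theorem 7.** *Fix $\delta>0$. It is NP-hard to approximate, to within $\frac13$, the one-variable marginals of some distribution in the $\gamma$-semantics. This holds even when $V=3$, $T=2$, all weights are positive, and $\gamma\le(1+\delta)\min_a\beta_a/\alpha_a$.*

## 6 Discussion and Conclusion

For fixed $V$ and $T$, and positive $\gamma$ in the range $\boldsymbol\beta\ge\gamma\boldsymbol\alpha$, PDG inference costs the same as belief propagation up to polylogarithmic factors. The result is asymptotic, and we have not implemented the algorithm.

We have not obtained the ideal exponent $1$ on $V^{T+1}$. Doing so for all parameters would have consequences beyond PDGs. Take two variables, a cpd $P(Y|X)$, and a distribution $b(Y)$, with $\alpha=0$ and $\beta=1$. By Pinsker's inequality, $\mathit{OInc}(\mu)\le\epsilon^2$ implies $\|P\mu(X)-b\|_1\le2\epsilon$. Exponent $1$ would therefore solve feasible dense systems $Px=b$, $x\ge0$ to high accuracy in time nearly linear in the size of $P$.

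Exponent $1$ is attainable if one pays for the weights. The following is an application of relative smoothness [BBT17, LFN18].

**Proposition 8.** *Let $\gamma>0$, $\boldsymbol\beta\ge\gamma\boldsymbol\alpha$, and $\rho=\sum_a(\beta_a/\gamma-\alpha_a)$. In exact real arithmetic, $O\big((1+\rho)\log\frac{N\log V}\epsilon\big)$ runs of belief propagation on the given decomposition produce a distribution $\mu$ with $D(\Pr_{\boldsymbol\mu^*}\|\mu)\le\epsilon$.*

The best exponent in Theorem 5 remains open.

## A Proofs

### A.1 From PDGs to Tree Programs

**Proof of Proposition 1.** Duplicate clusters so that the decomposition has maximum degree three and each arc has a cluster of its own. This leaves $m=O(N+A)$ clusters.

By (1) and (2), the score $F(\boldsymbol\mu)$ is a linear function minus a nonnegative combination of conditional entropies, at most two per cluster. Each negative conditional entropy is a sum of at most $\tau$ *terms*
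$$\mu(U_e)\ln\frac{\mu(U_e)}{\mu(W_e)},$$
where $U_e\subseteq W_e$ are events in one cluster. Let $F^*$ be the inconsistency.

*Zero probabilities and rounding.* Call an entry of $\boldsymbol\mu$ *forbidden* if its linear coefficient is infinite. Let $F_0$ be $F$ with these coefficients replaced by zero. Since $y\ln y$ is $\frac12$-Hölder on $[0,1]$, there is a $\Lambda=(2^km\tau)^{O(1)}$, $\Lambda\ge1$, such that on tree marginals
$$|F_0|\le\Lambda,\qquad|F_0(\boldsymbol\mu)-F_0(\boldsymbol\mu')|\le\Lambda\|\boldsymbol\mu-\boldsymbol\mu'\|_1^{1/2}.\tag{4}$$
Put $\delta=(\epsilon/(3m\Lambda))^2$. Let $F_1$ be $F_0$ plus $3\Lambda/\delta$ times the sum of the forbidden entries. Then $\min F_1\le F^*$. We claim that it suffices to find a calibrated $\boldsymbol\mu$ with $F_1(\boldsymbol\mu)\le F^*+\delta$.

The forbidden entries of such a $\boldsymbol\mu$ sum to at most $\delta$. Call an entry *live* if it extends to an allowed setting. Boolean message passing finds the live entries. In each cluster, the other entries sum to at most $\Pr_{\boldsymbol\mu}(\text{not allowed})\le\delta$. Set them to zero, and round the rest down to a binary grid of mesh between $\delta/(2\tau)$ and $\delta/\tau$. Each cluster moves by at most $2\delta$ in $\ell_1$.

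Now work down from the root. For each value of $\partial C$, raise or lower the live entries of $C$ until their sum matches the parent's marginal (or $1$, at the root). This is possible because a live entry of the parent agrees with some live entry of $C$. The error of $C$ is then at most $4\delta$ plus that of its parent. The result $\boldsymbol\mu'$ is calibrated, vanishes on forbidden entries, and is within $4m^2\delta$ of $\boldsymbol\mu$ in $\ell_1$. By (4),
$$F(\boldsymbol\mu')\le F^*+\delta+2m\Lambda\sqrt\delta\le F^*+\epsilon.$$

*Coordinates.* Number the values of each variable from $0$. For every nonempty set $S$ of variables inside a cluster, and every choice of values $j_X\neq0$, take the function
$$\psi=\prod_{X\in S}\big(\mathbf 1[X=j_X]-\mathbf 1[X=0]\big)$$
and a coordinate $z_\psi$. With $\mu^\circ$ the uniform distribution, set
$$\mu_C=\mu^\circ_C\cdot\Big(1+\sum_{\psi:\,S\subseteq C}z_\psi\psi\Big).$$
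Together with the constant function, these $\psi$ form a basis of the functions on the values of $C$. The basis is a tensor product of matrices whose singular values are at least $1$. Summing out a variable removes exactly the $\psi$ that involve it. As the clusters containing $S$ are connected, we have parametrized all solutions of the calibration and normalization equations.

*Constraints.* For each term $e$, let $u_e=\mu(U_e)/\mu^\circ(U_e)$ and $q_e=\mu(W_e)/\mu^\circ(W_e)$. These are affine in $z$ and equal $1$ at $z=0$. The term equals $\mu^\circ(U_e)\operatorname{kl}(u_e,q_e)$ plus an affine function of $z$. On tree marginals, $u_e$, $q_e$, and $u_e/q_e$ are at most $\tau$, so $0\le\operatorname{kl}(u_e,q_e)\le\tau^2$.

Add a coordinate $\zeta_e$, let $\theta=(1+\tau^{-2})^{-1/2}$, and impose
$$\big(1+\zeta_e,\ (u_e-q_e)/\theta,\ q_e\big)\in K_\theta,\qquad(1-\zeta_e,\,0,\,1)\in K_1.$$
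These constraints say that $u_e,q_e\ge0$ and $\tau^{-2}\operatorname{kl}(u_e,q_e)\le1+\zeta_e\le2$. Every single entry occurs as some $U_e$ in (2), so they force $\boldsymbol\mu\ge0$.

The objective is $F_1$ with each $\operatorname{kl}(u_e,q_e)$ replaced by $\tau^2(1+\zeta_e)$. It bounds $F_1$ from above and has the same minimum. Drop its constant term, and choose $L$ with $2^{-L}\le\delta$ and $\|c\|\le2^L$.

*The program is centered.* In the differential of $\Phi$ at $0$, the contributions of $\zeta_e$ cancel, leaving $-\sum_e(du_e+dq_e)$. Over the terms of one conditional entropy, both $\sum u_e$ and $\sum q_e$ are constant. So $\nabla\Phi(0)=0$. The vector $Mz$ determines each $\zeta_e$ and $u_e-1$ by linear maps with bounded coefficients. The bound on the basis then gives $\|Mz\|=\Omega(\|z\|)$. Clearly $\|M\|\le n^{O(1)}$.

*The tree.* A tree of maximum degree three with at least two nodes has an edge whose removal leaves parts of at most $\frac56$ its size. Splitting recursively gives a binary tree of logarithmic depth whose leaves are the clusters. A leaf owns its $\zeta_e$ and carries its constraints. The coordinate $z_\psi$ is owned by the smallest part that includes all clusters containing $S$. If that part is split further, then $S$ lies in both ends of the edge removed. So every node owns $O(\tau)$ coordinates. The program has $\tilde O(m\tau^2)$ explicit entries, which gives the time bound. ∎

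**Lemma 9.** *Let $F$ be finite on a convex set of distributions, with $F+\gamma\mathrm H$ convex and $\gamma>0$. If $\mu^*$ minimizes $F$ on this set, then $F(\mu)-F(\mu^*)\ge\gamma D(\mu\|\mu^*)$ throughout the set.*

**Proof.** Let $\mu_s=(1-s)\mu^*+s\mu$. We have
$$\mathrm H(\mu_s)-(1-s)\mathrm H(\mu^*)-s\mathrm H(\mu)=(1-s)D(\mu^*\|\mu_s)+sD(\mu\|\mu_s).$$
Hence $F(\mu^*)\le F(\mu_s)\le(1-s)F(\mu^*)+sF(\mu)-\gamma sD(\mu\|\mu_s)$. Divide by $s$ and let $s\to0$. ∎

### A.2 One Doubling of the Path Parameter

This subsection proves Lemma 3. The index $j$ refers to a single cone. The index $i$ refers to a leaf, with its cones stacked and their barriers added. Write $x=o+Mz$, and let $\|\cdot\|_x$ and $\|\cdot\|_x^*$ be the Hessian norm and its dual. We use two standard facts [NN94].

**(B1)** If $\|h\|_x=r<1$, then $x+h$ is interior,
$$(1-r)^2\nabla^2\phi(x)\preceq\nabla^2\phi(x+h)\preceq(1-r)^{-2}\nabla^2\phi(x),$$
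and $\|\nabla\phi(x+h)-\nabla\phi(x)-\nabla^2\phi(x)h\|^*_x\le r^2/(1-r)$.

**(B2)** For one cone, put $[x,y]=-\langle\nabla\phi(x),y\rangle$. Then $[x,x]=(\|\nabla\phi(x)\|_x^*)^2=3$, and $\|y\|_x\le[x,y]$ for all $y$ in the cone.

If $y$ is interior and $\|h\|_y=1$, then $y\pm h$ lie in the cone. Applying (B2) to both and adding gives, for every $h$,
$$\|h\|_x\le[x,y]\,\|h\|_y.\tag{5}$$

Call a quantity *negligible* if it is at most $n^{-C}$, for a constant $C$ that we may take as large as we wish. A sequence of $\operatorname{polylog}n$ matrix sums and products, on matrices of norm $2^{\operatorname{polylog}n}$, can be carried out to any accuracy $2^{-\operatorname{polylog}n}$ with $\operatorname{polylog}n$ bits.

This covers inverse square roots of positive definite matrices $X$ with eigenvalues in $2^{\pm\operatorname{polylog}n}$. Use the Newton–Schulz iteration $G\leftarrow G(3I-G^{\mathsf T}XG)/2$, starting from a small multiple of $I$. It maps each eigenvalue $\lambda$ of $G^{\mathsf T}XG$ to $\lambda(3-\lambda)^2/4$, so $\operatorname{polylog}n$ iterations suffice. General inverses follow from $X^{-1}=(X^{\mathsf T}X)^{-1}X^{\mathsf T}$.

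#### Conditioning

For a dual vector $\sigma$, define the *errors*
$$e_i=\sigma_i+\nabla\phi_i(x_i),\qquad\varepsilon_i=\|e_i\|^*_{x_i}.$$

**Lemma 10.** *Suppose that the program is normalized.*

*(a) There is a $\sigma^0$ with $M^{\mathsf T}\sigma^0=c$ whose errors at $z=0$ satisfy $\sum_i\varepsilon_i^2\le2/n^2$. Every feasible $z$ has $c^{\mathsf T}z\ge-5n$.*

*(b) Suppose that $z$ is strictly feasible, all $\varepsilon_i\le\frac12$, and $\|M^{\mathsf T}\sigma-tc\|\le1/n$ for some $t\in[1,2]$. Then $\|z\|=O(n)$, the eigenvalues of each $\nabla^2\phi_j(x_j)$ lie between $\Omega(n^{-2})$ and $O(n^2)$, and every slack is $\Omega(1/n)$.*

**Proof.** By (B2), if all $\varepsilon_i\le\frac12$, then
$$\tfrac12[x_j,y]\le\langle\sigma_j,y\rangle\le\tfrac32[x_j,y]\qquad\text{for all }y\in K_{\theta_j}.\tag{6}$$

(a) Take $\sigma^0=-\nabla\phi(o)+\nabla^2\phi(o)\,M\,\nabla^2f_1(0)^{-1}\nabla f_1(0)$. The first two claims follow by substitution. By (6), $c^{\mathsf T}z=\langle\sigma^0,x-o\rangle\ge-\frac92n$.

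(b) By (6), applied to both $\sigma$ and $\sigma^0$,
$$\begin{aligned}\tfrac12\sum_j\big([x_j,o]+[o,x_j]\big)&\le\langle\sigma,o\rangle+t\langle\sigma^0,x\rangle\\&=\langle\sigma,x\rangle+t\langle\sigma^0,o\rangle-(M^{\mathsf T}\sigma-tc)^{\mathsf T}z\ \le\ 14n+\|z\|/n.\end{aligned}$$
Normalization makes the eigenvalues of $M^{\mathsf T}M$ of order $1$. So $\|z\|=O(\|x-o\|)=O(\sqrt n+\sum_j[o,x_j])$. Hence the left side and $\|z\|$ are both $O(n)$, and (5) gives the Hessian bounds. By (B1), each cone contains a ball of radius $\Omega(1/n)$ around $x_j$. Decreasing the first or third coordinate within this ball bounds the slacks from below. ∎

#### Elimination on the tree

Let $Q_i(s,z)$ be positive semidefinite quadratic forms with coefficients of size $n^{O(1)}$. Each involves one extra coordinate $s$ and the coordinates on the path to leaf $i$. Let $Q_v$ be the sum over the leaves below node $v$, and let $Q$ be the sum over all leaves. Assume that $Q(0,z)\ge n^{-O(1)}\|z\|^2$.

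At node $v$, let $z_v$ denote its own coordinates. Let $b$ denote $s$ together with the coordinates of its proper ancestors. Working upward, let $X_v$ be $Q_i$ at a leaf, and otherwise the sum of the children's forms $S$. Complete the square:
$$X_v(b,z_v)=S_v(b)+(z_v-E_vb)^{\mathsf T}Y_v^{-1}(z_v-E_vb).\tag{7}$$
The *extension* of $b$ is obtained by applying the matrices $E$ from $v$ downward. It minimizes $Q_v$ given $b$, and the minimum is $S_v(b)$.

We store rounded triples $(S_v,E_v,Y_v)$. The *defect* at $v$ is the right side of (7) minus the left side, where $X_v$ is formed from the stored children. The stored triples are then exact for $Q$ plus the sum of the defects.

**Lemma 11.** *(a) In time $\tilde O(md^{2.5})$, we can compute triples with negligible defects, and a linear tree map $G$ such that the matrix of $z'\mapsto Q(0,Gz')$ differs negligibly from $I$.*

*(b) Suppose that the defects are negligible, and that one $Q_i$ changes by $UZ^{\mathsf T}$, preserving the assumptions. Suppose that $U$ and $Z$ have $r=O(d)$ columns and entries of size $n^{O(1)}$. Then the triples on the path to $i$ can be updated in time $\tilde O(d^2\sqrt r)$, with a negligible change in the defects. The other triples do not change.*

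**Proof.** Coordinates owned in the subtree of $v$ occur only in $Q_v$. So $Y_v^{-1}$ is a Schur complement of a principal submatrix of $Q(0,\cdot)$, perturbed by the defects. It follows that $Y_v^{\pm1}$, the extension maps, and $S_v$ all have norm $n^{O(1)}$.

(a) Each node needs $O(1)$ products and inverses, and there are $O(\log n)$ levels. Define $G$ by $z_v=E_vb+Y_v^{1/2}z'_v$, with $s=0$.

(b) Let subscripts $1$ and $2$ select the rows belonging to $b$ and $z_v$. If $X_v$ changes by $UZ^{\mathsf T}$, the Woodbury identity and direct substitution give
$$\begin{aligned}Y'&=Y-YU_2\,(I+Z_2^{\mathsf T}YU_2)^{-1}Z_2^{\mathsf T}Y,\\E'&=E-Y'U_2\,(Z_1+E^{\mathsf T}Z_2)^{\mathsf T},\\S'&=S+(U_1+E'^{\mathsf T}U_2)(Z_1+E^{\mathsf T}Z_2)^{\mathsf T}.\end{aligned}$$
The last line passes a change with $r$ columns to the parent. In exact arithmetic, these formulas leave all defects unchanged.

The factors grow by at most $n^{O(1)}$ per level, and the displayed inverse equals $I-Z_2^{\mathsf T}Y'U_2$. So all matrices involved have norm $2^{\operatorname{polylog}n}$, and $\operatorname{polylog}n$ bits reproduce the exact result up to negligible error. We symmetrize $Y'$ and $S'$ when storing them. Splitting into $r\times r$ blocks, each product costs $\tilde O((d/r)^2r^{2.4})\subseteq\tilde O(d^2\sqrt r)$. ∎

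#### Proof of Lemma 3

Let $\chi$ be a small absolute constant. Let $R=O(\log n)$ be an integer exceeding both $\log_2d$ and the number of levels, and put $\xi=1/(4R)$. We maintain $z$, $\sigma$, $t$, and a tolerance $\eta$, with $M^{\mathsf T}\sigma-tc$ negligible. Initially
$$z=0,\qquad\sigma=\sigma^0,\qquad t=1,\qquad\eta=\chi/\ln n.$$
The vector $\sigma^0$ is computed with Lemma 11(a).

**The algorithm.** To *refresh* leaf $i$, we compute its current $x_i$ and $\sigma_i$. We choose a block-diagonal matrix $H_i$ within a factor $1\pm O(\chi)$ of $\nabla^2\phi_i(x_i)$, by the rule given below, and set
$$w_i=\exp(\varepsilon_i/\eta),\qquad y_i=-\frac{w_i\,H_i^{-1}e_i}{\max(1,\ln w_i)},\qquad Q_i(s,\delta)=\|M_i\delta-sy_i\|_{H_i}^2+\eta^2w_i^2s^2.$$
These stay fixed until the next refresh of $i$. Note that $\|y_i\|_{H_i}\le1.1\,\eta w_i$. Put $W=\sum_iw_i$.

To take a *step*, let $(1,\dot z)$ be the extension of $s=1$ from the root. Choose a binary number $h$ with $\xi/2\le h\|w\|\le\xi$, and set
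$$z\leftarrow z+h\dot z,\qquad\sigma_i\leftarrow\sigma_i+hH_i(y_i-M_i\dot z)\quad\text{for all }i.$$
Steps are performed implicitly, as described below. Up to negligible defects, $\dot z$ minimizes $Q(1,\cdot)$. So a step changes $M^{\mathsf T}\sigma$ negligibly, and comparison with $Q(1,0)\le2.21\eta^2\|w\|^2$ gives
$$Q(1,\dot z)^{1/2}\le2\eta\|w\|.\tag{8}$$

A *phase* refreshes every leaf, takes steps while $W>6m$, and then refreshes every leaf again. Individual leaves are also refreshed between steps. We will show that a phase starting with $W\le20m$ ends with $W\le7m$. The first phase starts with $W\le3m$, by Lemma 10(a). Between phases we do one of two things.

- If $t<2$, multiply $\sigma$ and $t$ by $\min\{1+\eta/(3\sqrt d),\,2/t\}$.
- If $t=2$, divide $\eta$ by $1+1/\ln(7m)$.

Since $\|\sigma_i\|_{x_i}^*\le\sqrt{3d}+\varepsilon_i\le3\sqrt d$ and $\ln w_i\le\ln(7m)$, either operation raises $\varepsilon_i/\eta$ by at most $1$. So the next phase starts with $W\le20m$. We stop after a phase with $\eta\le n^{-2}$. There are $\tilde O(\sqrt d)$ phases.

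The estimates below are proved together, by induction over the operations performed. They keep every $\varepsilon_i\le\frac12$, so Lemma 10(b) supplies the assumptions of Lemma 11. They also bound the number of operations by $n^{O(1)}$. Hence the accumulated errors from defects, from rounding $\sigma_i$ at refreshes, and from approximate comparisons stay negligible. The constants leave room for these errors.

**The error at one leaf.** Let $s_i$ be the sum of the step sizes $h$ since the last refresh of $i$, and let $\delta_i$ be the change in $z$ since then. Put
$$\ell_i=Q_i(s_i,\delta_i)^{1/2}/\eta.$$
We will keep $\ell_i\le1$ and $w_i\le42m$. Let $x_i$ and $e_i$ denote the values at the last refresh. Then $w_is_i\le\ell_i$ and $\|M_i\delta_i\|_{x_i}\le3\eta\ell_i$, so the current point is interior. Its error is
$$\Big(1-\frac{w_is_i}{\max(1,\ln w_i)}\Big)e_i+\Big(\nabla\phi_i(x_i+M_i\delta_i)-\nabla\phi_i(x_i)-H_iM_i\delta_i\Big).$$
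By (B1), the second summand has dual norm $O(\chi\eta\ell_i)$. Passing to the norm at the current point costs a factor $1+O(\eta\ell_i)$. This adds another $O(\chi\eta\ell_i)$, because $\eta\ln w_i=O(\chi)$. For small $\chi$, the current error norm $\varepsilon_i'$ therefore satisfies
$$\varepsilon_i'/\eta\le\ln w_i-w_is_i\,\mathbf 1[\ln w_i\ge1]+\ell_i/100.$$
In particular, $\varepsilon_i'\le\frac12$ and $\exp(\varepsilon_i'/\eta)\le1.02\,w_i$. Since $w_i^2/2<4$ when $\ln w_i<1$, we also get
$$\exp(\varepsilon_i'/\eta)\le\Psi_i:=w_i\Big(1-\frac{w_is_i}2+\frac{\ell_i}{50}\Big)+4s_i.\tag{9}$$

**The number of steps.** Let $\Psi=\sum_i\Psi_i$, so that $\Psi\ge W/2$. By (9), a refresh does not increase $\Psi$. When a step is taken, $\|w\|^2\ge W^2/m>36m$. By the triangle inequality for $Q_i^{1/2}$, Cauchy–Schwarz, and (8), the step changes $\Psi$ by at most
$$h\Big(-\tfrac12\|w\|^2+\tfrac2{50}\|w\|^2+4m\Big)\le-\tfrac13h\|w\|^2=-\Omega(\xi\sqrt m).$$
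So $\Psi\le21m$ and $w_i\le42m$ throughout, and a phase has $O(R\sqrt m)$ steps. After its final refreshes, $W\le1.02\cdot6m<7m$.

**Performing steps lazily.** Each node $v$ has a *buffer* $b_v$, indexed like $b$ in (7). To *push* an internal node, add $(b_v,E_vb_v)$ to the buffers of both children and set $b_v=0$. A step just adds $h$ to the root's buffer. To refresh a leaf, first push all its ancestors, from the root down. The extension of its buffer is then $(s_i,\delta_i)$. We read off $x_i$ and $\sigma_i$, clear the buffer, and update the triples by Lemma 11(b).

Buffer arithmetic is exact. It needs only $\operatorname{polylog}n$ bits, since a number passes through at most $R$ stored matrices. Neither $E_v$ nor $Q_v$ changes while any part of a step waits at or above $v$. So each step is propagated with the matrices in force when it was taken, and the buffers represent $z$ exactly.

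After each step, we repeat the following while some node has $S_v(b_v)>\eta^2\xi^2$: push it if it is internal, and refresh it if it is a leaf. Call each repetition an *event*. We test a buffer whenever it changes.

Let $|b_v|$ be the value of $Q_v^{1/2}$ at the extension of $b_v$. This is a seminorm, and $|b_v|^2$ differs negligibly from $S_v(b_v)$. Before each step, all $|b_v|\le2\eta\xi$, so $\ell_i\le2R\xi=\frac12$. By (8), the step adds at most $2\xi\le\frac12$. Thus $\ell_i\le1$ at all times.

At an event, $|b_v|\ge\eta\xi/2$. Also $|b_v|$ is at most the sum of $h\,Q_v(1,\dot z)^{1/2}$ over the steps held in that buffer, and each step passes through each buffer once. The nodes of one level have disjoint sets of leaves. So Cauchy–Schwarz and (8) give, for one step,
$$\sum_vh\,Q_v(1,\dot z)^{1/2}\le R\sqrt m\cdot2\eta\xi.$$
On average there are at most $4R\sqrt m$ events per step, hence $O(R^2m)$ per phase. Apart from updating the triples, each event costs $\tilde O(d^2)$.

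**Choosing the Hessians.** Number the refreshes of a leaf $1,2,\dots$. At each one, record for each cone the local norm of its move since the previous refresh. The squares of these lengths sum to at most $1$. Initially, $H_i$ is the true Hessian. At refresh number $\iota$, recompute a cone's block of $H_i$ in two cases:

- $2^R$ divides $\iota$; or
- for some $l<R$ with $2^l\mid\iota$, the cone's last $2^l$ lengths sum to more than $\chi/R$.

The refreshes since a block was last recomputed split into at most $2R$ aligned dyadic intervals, none of which triggered the rule. So the cone has moved a total length of at most $2\chi$, and (B1) gives the required factor $1\pm O(\chi)$.

Let $2^l$ be the largest power of two, up to $2^R$, that divides $\iota$. By Cauchy–Schwarz, and because $d\le2^R$, only $O(4^lR^2)$ blocks are recomputed. Each contributes three columns to the change in $Q_i$. The row and column of $s$ contribute two more. By Lemma 11(b), the refresh costs $\tilde O(2^ld^2)$. At most a $2^{-l}$ fraction of the refreshes have this value of $l$, so the average cost is $\tilde O(d^2)$.

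The phases therefore cost $\tilde O(md^2)$ each on average, and $\tilde O(md^{2.5})$ in all.

**The output.** At the end, $\nabla f_2(z)$ differs negligibly from $M^{\mathsf T}e$, and
$$\sum_i\varepsilon_i^2=\eta^2\sum_i\ln^2w_i\le\eta^2W\le7m/n^4.$$
Apply Lemma 11(a) to $\nabla^2\Phi(z)$ to obtain $G$, and return $\pi(z')=z+Gz'$. Then $f_2\circ\pi$ is normalized. Lemma 10(b) bounds the slacks and the norm of $\pi$. The procedure reads and writes numbers of $\operatorname{polylog}n$ bits, and we take $B$ larger than their length. ∎

### A.3 Recursion on the Precision

**Proof of Lemma 2.** Write $\mathcal Rx=(r',p',q')$. Direct calculation gives
$$q'+\theta'p'=\frac u{\bar u},\qquad\frac{1-\theta'^2}{\theta'^2}=\frac{1-\theta^2}{\theta^2}\cdot\frac{\bar u}{\bar s},$$
$$\operatorname{kl}(u,q)=\nabla\operatorname{kl}(\bar u,\bar q)\cdot(u,q)+\bar u\operatorname{kl}(u/\bar u,\,q/\bar q).$$
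Together these show that $r'-(1-\theta'^2)g_{\theta'}(p',q')=s/\bar s$. Euler's identity for the homogeneous function $g_\theta$ gives $\mathcal R\bar x=o$.

For the second claim, note that $\kappa^2$ lies between $1$ and $\bar u/\bar s$, and that the denominator in (3) lies between $\bar q$ and $\bar u$. So $\mathcal R$, $\theta'$, and their first derivatives in $(\theta,\bar x)$ are bounded by $2^{O(P)}$ on a neighborhood of radius $2^{-O(P)}$, uniformly in $\theta$. We may therefore raise a tiny $\theta$ to $2^{-P'-O(P)}$, and then evaluate the closed form in (3) with $O(P+P')$ bits. The same reasoning applies to the derivatives of $\phi_\theta$ evaluated in Section A.2. ∎

**Proof of Theorem 4.** We claim that, for a large constant $C$ and every power of two $J$, a $J$-advance of a normalized program can be computed from its data given to $CJB$ fractional bits. Normalization bounds those data: $\|M\|=O(1)$ and $\|c\|=O(\sqrt n)$. The case $J=1$ is Lemma 3.

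For $J>1$, truncate the data to $CJB/2$ bits and recursively compute a $(J/2)$-advance $\pi_1(z')=z_0+Gz'$. By induction, this is an advance of the exact program. Apply Lemma 2 at each point $o+M_jz_0$, and consider the exact tree program with data
$$c'=2^{J/2}G^{\mathsf T}c,\qquad M_j'=\mathcal R_jM_jG,\qquad\theta_j'.$$
Its potentials satisfy $f'_t=f_{2^{J/2}t}\circ\pi_1+\text{const}$, so it is normalized.

By Lemma 2 and properties 2 and 3 of an advance, computing these data loses $O(JB)$ bits, with a constant independent of $C$. For large $C$, we thus obtain them to $CJB/2$ bits. Recursively compute a $(J/2)$-advance $\pi_2$ of the new program, and return the exact composition $\pi_1\circ\pi_2$. Properties 1 and 3 are immediate. Property 2 holds because the slacks multiply.

Outside the recursive calls, we perform $O(m)$ products of $O(d)\times O(d)$ matrices and $O(n)$ scalar evaluations, all on $O(JB)$-bit numbers. So the running time satisfies
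$$\mathrm{time}(J)=2\,\mathrm{time}(J/2)+\tilde O(md^{2.5}J),$$
which gives $\mathrm{time}(J)=\tilde O(md^{2.5}J)$.

Now take a centered program. Lemma 11(a), applied to $\nabla^2\Phi(0)$, gives a linear tree map $\pi_0$ of norm $n^{O(1)}$. Since $\nabla\Phi(0)=0$, the function $f_{t_0}\circ\pi_0$ is normalized for a power of two $t_0=2^{-L}n^{-O(1)}$. Compute a $J$-advance $\pi$ of the corresponding program, where $J=O(L+\log n)$ and $2^Jt_0\ge5n2^L$. Both maps are invertible, because the resulting Hessian is. By Lemma 10(a), the feasible point $\pi_0(\pi(0))$ is within $5n/(2^Jt_0)\le2^{-L}$ of optimal. ∎

**Proof of Theorem 5.** Part (a) follows from Proposition 1 and Theorem 4. For (b), run the algorithm with accuracy $\min(1,\gamma)\,\epsilon^2/(2N)$. By (1), the score plus $\gamma\mathrm H$ is convex on distributions over allowed settings. Lemma 9 gives uniqueness of the minimizer and
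$$D(\Pr\nolimits_{\boldsymbol\mu}\|\Pr\nolimits_{\boldsymbol\mu^*})\le\epsilon^2/(2N).$$
By Pinsker's inequality, each of the at most $N$ given clusters has $\ell_1$ error at most $\epsilon/\sqrt N$. ∎

**Proof of Proposition 8.** Let $F$ be the score divided by $\gamma$, let $\mu^*$ be its minimizer, and put $\rho_a=\beta_a/\gamma-\alpha_a$. We work on allowed settings and start from the uniform distribution on them. Given $\mu$, put
$$g=\sum_a\Big(\rho_a\ln\mu(T_a|S_a)-\frac{\beta_a}\gamma\ln\mathbb P_a\Big),\qquad\mu'\propto\big(\mu^\rho\exp(-g)\big)^{1/(1+\rho)}.$$
Each iterate has one factor per arc, so an iteration takes one run of belief propagation. Let
$$G(\nu)=\mathbb E_\nu g-\mathrm H(\nu)+\rho D(\nu\|\mu)=\text{const}+(1+\rho)D(\nu\|\mu').$$
Each conditional relative entropy lies between $0$ and $D(\nu\|\mu)$, so $F\le G\le F+\rho D(\cdot\|\mu)$. Hence
$$(1+\rho)D(\mu^*\|\mu')=G(\mu^*)-G(\mu')\le\rho D(\mu^*\|\mu).$$
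The initial divergence is at most $N\ln V$. ∎

### A.4 The $0^+$-Semantics and Hardness Results

**Proof of Theorem 6.** (a) We first rewrite a straight-line program using only sums and squares, in the spirit of [TV08]. Let its values be $u_0=1,u_1,\dots,u_n$. Replacing the output $u$ by $2u-1$, we may assume that $u_n\ne0$. We represent each value as a difference $u^+-u^-$ of positive numbers, starting from $1=2-1$. Products are represented by
$$uv=\tfrac12\big[(u^++v^+)^2+(u^-+v^-)^2\big]-\tfrac12\big[(u^++v^-)^2+(u^-+v^+)^2\big].$$

Suppose that a vector lists all sums $u_i^\pm+u_j^\pm$, with independent signs, of the values computed so far. The identity represents every $u_iu_j$, including $u_i=u_iu_0$, by squares of the entries of this vector. Adding the appropriate parts represents $u_i\pm u_j$. So each entry of the next such vector is a nonnegative half-integer combination of squares of the current entries, with coefficients summing to at most $4$.

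Dividing all coefficients by $4$ only rescales each vector. We obtain positive vectors $Z_0=(1),Z_1,\dots,Z_h$ of length $O(n^2)$, with $h=n+2$, such that
$$Z_l(x)=\sum_yP_l(x,y)\,Z_{l-1}(y)^2.$$
Each $P_l$ is substochastic with entries in $\frac18\mathbb Z$, and $Z_h$ is proportional to $(u_n^+,u_n^-)$.

Let the variable $X_l$ range over the indices of $Z_l$, together with two extra values if $l<h$. Put two arcs from $X_l$ to $X_{l-1}$, each with $\alpha=0$ and $\beta=b_l/2$, where $b_l=2^{h-l}$. Both cpds agree with $P_l$ on ordinary values, but they send the missing mass to different extra values. Their rows at extra values are arbitrary. This PDG is proper and has treewidth one.

By downward induction on $l$, a distribution with finite $\mathit{OInc}$ avoids all extra values. For such a distribution,
$$\mathit{OInc}(\mu)=\sum_lb_l\,\mathbb E_\mu\ln\frac{\mu(X_{l-1}|X_l)}{P_l(X_l,X_{l-1})}.$$
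This depends only on the marginals of consecutive pairs, so we may minimize over Markov chains. Let $v_l(x)$ be the least value of the first $l$ summands, starting from $X_l=x$. Then $v_0=0$, and the Gibbs variational principle gives
$$v_l(x)=-b_l\ln\sum_yP_l(x,y)\exp\big(-v_{l-1}(y)/b_l\big).$$
Since $b_{l-1}=2b_l$, induction gives $v_l=-b_l\ln Z_l$. So every minimizer of $\mathit{OInc}$ puts all the mass of $X_h$ on the larger entry of $Z_h$, which reveals the sign of $u_n$.

(b) As in (4), choose $\Lambda=(2^k(N+A)\tau)^{O(1)}$ to bound both $|\mathit{SInc}|$ and its Hölder constant on calibrated tree marginals. Let $\gamma$ be the largest power of two below $\min\{2^{-2k},\epsilon/(3\Lambda)\}$. Properness gives $\boldsymbol\beta\ge\gamma\boldsymbol\alpha$. Theorem 5(a), with accuracy $\gamma\epsilon$, yields $\mu=\Pr_{\boldsymbol\mu}$ such that
$$\big[\mathit{OInc}(\mu)-\mathit{OInc}(\mu_0)\big]+\gamma\big[\mathit{SInc}(\mu)-\mathit{SInc}(\mu_0)\big]\le\gamma\epsilon.$$
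The first bracket is nonnegative and the second is at least $-2\Lambda$. Both claims follow.

(c) Apply (b) with accuracy $\delta$. Let $\mathcal P$ be the nonempty polytope of calibrated tree marginals that satisfy $\mu(s,t)=\mathbb P_a(t|s)\mu(s)$ whenever $\beta_a>0$. By Pinsker's inequality, $\boldsymbol\mu$ violates these equations by at most $(2^{k+1}\delta)^{1/2}$.

The system has at most $N\tau$ unknowns and $k$-bit coefficients. By Cramer's rule, the inverses of its nonsingular submatrices have entries of size $2^{\tilde O(N\tau k)}$. Hoffman's bound [Sch86, Theorem 10.5] says that the $\ell_\infty$ distance to $\mathcal P$ is at most this size, times the number of unknowns, times the violation. So some $\boldsymbol\nu\in\mathcal P$ has
$$\|\boldsymbol\nu-\boldsymbol\mu\|_1\le2^{\tilde O(N\tau k)}\sqrt\delta.$$

On the convex set where $\mathit{OInc}=0$, the function $\mathit{SInc}+\mathrm H$ is convex. Indeed, arcs with $\beta_a>0$ contribute linear terms, and the other arcs have $\alpha_a\le0$. Lemma 9 gives
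$$D(\Pr\nolimits_{\boldsymbol\nu}\|\mu_0)\le\delta+\Lambda\|\boldsymbol\nu-\boldsymbol\mu\|_1^{1/2}.$$
By Pinsker's inequality, it suffices to take $\log\frac1\delta=\tilde O(N\tau k+\log\frac\Lambda\epsilon)$. ∎

**Proof of Theorem 7.** The construction adapts hardness proofs for marginal MAP [dC11], through the variational form of that problem [LI13]. We reduce from Subset Product [GJ79]: given positive integers $a_1,\dots,a_n$ and $b$, is $b$ the product of some of the $a_i$? Let $\Pi=\prod_ia_i$, and choose a power of two $K>\Pi+b^2$.

Take binary variables $Y_1,\dots,Y_n$, and variables $X_0,\dots,X_n$ with values in $\{\mathsf L,\mathsf R,\bot\}$. Set $\gamma=1$. Include the following cpds, each with $\alpha=\beta=1$.

- $X_0$ equals $\mathsf L$ with probability $\Pi/K$, equals $\mathsf R$ with probability $b^2/K$, and is otherwise $\bot$.
- Given $(X_{i-1},Y_i)$, the state $\mathsf L$ persists with probability $a_i^{Y_i}/K$, and $\mathsf R$ persists with probability $a_i^{1-Y_i}/K$. Otherwise $X_i=\bot$.
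- $X_n=\bot$ with probability one.

Finally, give each $Y_i$ an unconditional uniform cpd with $\beta=j$ and $\alpha=j+2$, for an integer $j\ge2/\delta$. The PDG has the stated parameters.

For a fixed $y$, summing the product of the listed cpds over $X_0,\dots,X_n$ gives
$$Z(y)=1-\frac{\Pi}{K^{n+1}}\Big(P+\frac{b^2}P\Big)>0,\qquad P=\prod_{i:\,y_i=1}a_i.$$
By (1) and the Gibbs variational principle, the score minus the constant $nj\ln2$ is at least
$$\mathbb E_\mu[-\ln Z(Y)]-\mathrm H_\mu(Y)+2\sum_i\mathrm H_\mu(Y_i)\ \ge\ -\ln\max_yZ(y)+\sum_i\mathrm H_\mu(Y_i).$$
The value $-\ln\max_yZ(y)$ is attained by fixing a maximizer $y$ and using the normalized product of the cpds. So in every optimal distribution, $Y$ is constant and maximizes $Z$. If some subset has product $b$, these maximizers are exactly such subsets. Rounding the marginals of the $Y_i$ therefore decides Subset Product. ∎
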